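# Minimum localities of optimal impure quantum LRCs: a short proof via circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Li, Luo and Ling constructed four families of optimal impure quantum locally recoverable codes. They found the minimum localities and the smallest recovering sets, except for one range of parameters. We give one short proof for all four families and settle the remaining range. The proof rests on a simple criterion: for $\delta\le d$, a set of at least $\delta$ coordinates of a CSS code locally recovers $\delta-1$ erasures exactly when it contains at least $\delta$ points of every circuit that it cuts. For the four families, this reduces the problem to counting points in rectangles of three shapes.

## 1. Introduction

### Definitions

Let $C_X,C_Z\subseteq\mathbb F_q^n$ be linear codes with $C_Z^\perp\subsetneq C_X$. The CSS code $Q=\mathrm{CSS}(C_X,C_Z)$ has parameters $[[n,\kappa,d]]_q$. Here $\kappa=\dim C_X+\dim C_Z-n$, and $d$ is the least weight in $(C_X\setminus C_Z^\perp)\cup(C_Z\setminus C_X^\perp)$ [8]. The code is *impure* if $C_X^\perp$ or $C_Z^\perp$ has a nonzero word of weight less than $d$.

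Let $\delta\ge2$. A set $J$ of at least $\delta$ coordinates is *$\delta$-recovering* if the erasure of any $\delta-1$ of its qudits can be undone by a channel acting only on $J$. The code has *$(\rho,\delta)$-locality* if its $\delta$-recovering sets of size at most $\rho+\delta-1$ cover all coordinates [2, 3]. The least such $\rho$ is the *minimum locality* $r_{\min}(\delta)$. Classical locality is defined in the same way, using the sets on which the restricted code has distance at least $\delta$.

Suppose the coordinates are partitioned into $\delta$-recovering sets of size $\rho+\delta-1$. Guruswami, Kshirsagar and Trivedi [5, Theorem 2.10] proved that

$$
\kappa\le\Bigl(1-\frac{2(\delta-1)}{\rho+\delta-1}\Bigr)n-2\Bigl(d-1-(\delta-1)\Bigl\lceil\frac{d-1}{\rho}\Bigr\rceil\Bigr).\tag{1}
$$

As in [1], a code is *GKT-optimal* if (1) holds but fails when $d$ is replaced by $d+1$.

### Previous work

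Galindo, Hernando, Martín-Cruz and Matsumoto [4] constructed impure codes that exceed the bounds for pure codes. Ma and Shi [6] obtained the parameters of Family 1 below, with $a=b$, by concatenation. Zhou and Cao [7] constructed impure codes of unbounded length from optimal classical LRCs.

The main result of Li, Li, Luo and Ling [1, Theorems 23–25, 27, 28 and Corollary 26] gives four GKT-optimal impure families, with their minimum localities and smallest recovering sets. To my knowledge, theirs is the only previous proof. It introduces local relative distances, bounds the relative distances of chains of nested codes from both sides, and computes punctured and shortened codes. It also uses the duality and distance theorems for decreasing monomial-Cartesian codes, and it finishes with separate arguments for the families. One range of $\delta$ is left open, apart from a single value found by computer.

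### What is new

1. **A simpler proof of the whole result, for the same codes.** Two short lemmas and one counting argument replace the machinery above and treat all four families together. We use only Lagrange interpolation, elementary facts about MDS codes, and the standard recovery criterion of [3]. That criterion is also the starting point of [1], and the appendix proves it.
2. **The open range.** The same count gives the minimum locality and all smallest recovering sets there. This is the middle line of part (b) of the Theorem.

We do not need, and do not reprove, the auxiliary estimates of [1] for general chains.

## 2. The codes and the theorem

For $S\subseteq\mathbb F_q$, let $P_j(S)$ be the Reed–Solomon code of polynomials of degree less than $j$ evaluated on $S$. Put $w_S(z)=\prod_{z'\in S\setminus\{z\}}(z-z')^{-1}$. Lagrange interpolation gives

$$
\sum_{z\in S}w_S(z)z^i=0\quad(0\le i\le|S|-2),\qquad\text{hence}\qquad (w_SP_j(S))^\perp=P_{|S|-j}(S).\tag{2}
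$$

Fix $s\ge1$ and $\delta_0\ge2$, and put

$$
t=\delta_0-1,\qquad r=s+t,\qquad N=r+t.
$$

Take a set $A$ of size $h$ and a set $B\subseteq\mathbb F_q$ of size $N$. The coordinates are the $n=hN$ points of $A\times B$, and the sets $\{x\}\times B$ are the *blocks*. A *$(k,\ell)$-set* has exactly $\ell$ points in each of $k$ blocks and no other points.

For linear codes $E'\subseteq E\subseteq\mathbb F_q^A$, let $C(E,E')$ consist of the words

$$
c(x,y)=\sum_{j=0}^{r-1}u_j(x)y^j,\qquad u_0,\dots,u_{t-1}\in\mathbb F_q^A,\quad u_t\in E,\quad u_{t+1},\dots,u_{r-1}\in E'.
$$

The codes of [1] are $Q=\mathrm{CSS}(C_X,C_Z)$ with

$$
C_X=C(E,E'),\qquad C_Z=w\,C(F,F'),\qquad w(x,y)=w_B(y),
$$

for the following choices. When $s=1$ we set $E'=E$ and $F'=F$.

* **Family 1.** Let $s=1$, $A\subseteq\mathbb F_q$, $2\le a\le b$ and $a+b\le h+1$. Take $E=P_{h-a+1}(A)$ and $F=w_AP_{h-b+1}(A)$.
* **Family 2.** Let $s,a\ge2$, $A\subseteq\mathbb F_q$, $h\ge2a+1$ and $\delta_0\ge a(s-1)$. Take $E=P_{h-a+1}(A)$, $E'=P_{h-a}(A)$, $F=w_AE$ and $F'=w_AE'$. (Our $a$ is called $u$ in [1].)
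* **Families 3 and 4.** Let $s=1$, $a=2$ and $A=S_1\times\dots\times S_\nu$, where $\nu\ge2$, $S_i\subseteq\mathbb F_q$ and $|S_i|\ge2$. Put $v(x)=\prod_iw_{S_i}(x_i)$. The monomials dividing $M=\prod_ix_i^{|S_i|-1}$ form a basis of $\mathbb F_q^A$. Let $E$ be spanned by those other than $M$. In Family 3, $F=vE$. In Family 4, $F$ is $v$ times the span of those other than $M$ and $M/x_1$.

**Theorem.** *Let $Q$ belong to one of the four families.*

**(a)** *$Q$ is an impure $[[hN,\kappa,ar]]_q$ code, with $\kappa$ as follows.*

| Family | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| $\kappa$ | $h-a-b+2$ | $s(h-2a)+2$ | $h-2$ | $h-3$ |

**(b)** *$Q$ has $(\rho,\delta)$-locality for some $\rho$ if and only if $\delta\le ar$. Its $\delta$-recovering sets of least size are exactly the following.*

| Range | Smallest $\delta$-recovering sets |
|---|---|
| $2\le\delta\le\delta_0$ | the $(1,\ r+\delta-1)$-sets |
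| $\delta_0<\delta\le r$ | the $(h-a+1,\ t+\delta)$-sets or the $(h-a+2,\ t+\delta-1)$-sets, whichever are smaller (both in a tie) |
| $r<\delta\le ar$ | the unions of $h-a+\lceil\delta/r\rceil$ blocks |

*These sets cover all coordinates, so*

$$
r_{\min}(\delta)=\begin{cases}
r,&2\le\delta\le\delta_0,\\
\min\{(h-a+1)(t+\delta),\ (h-a+2)(t+\delta-1)\}-\delta+1,&\delta_0<\delta\le r,\\
N(h-a+\lceil\delta/r\rceil)-\delta+1,&r<\delta\le ar.
\end{cases}
$$

**(c)** *For $r<\delta\le ar$, the $\delta$-recovering sets are exactly the unions of at least $h-a+\lceil\delta/r\rceil$ blocks. Any two of them intersect. A proper one exists if and only if $\delta\le(a-1)r$, and hence never in Families 3 and 4.*

**(d)** *The blocks are disjoint $\delta_0$-recovering sets of size $r+\delta_0-1$. With $(\rho,\delta)=(r,\delta_0)$, the code is GKT-optimal in Families 2–4. In Family 1 it is GKT-optimal exactly when $b\le a+1$, which allows every $1\le\kappa\le h-2$, with $a=\lfloor(h-\kappa)/2\rfloor+1$.*

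**(e)** *Let $2\le\delta\le ar$. Then $r_{\min}(\delta)<n-\delta+1$, while neither $C_X$ nor $C_Z$ has classical $(\rho,\delta)$-locality for any $0<\rho<n$, if and only if $r+2\le\delta\le(a-1)r$. If $A$ and $B$ are cosets of additive subgroups of $\mathbb F_q$, then $C_X=C_Z$ in Family 2, and also in Family 1 when $a=b$.*

The middle range in (b) is nonempty only in Family 2. For $h=5$, $s=a=\delta_0=2$ and $\delta=3$, the formula gives $\min\{16,15\}-2=13$. This is the value found by computer in [1, Table II].

## 3. Recovering sets and circuits

In this section $Q$ is any CSS code with $\kappa>0$. Write $c_J$ for the word $c$ with its entries outside $J$ replaced by zero. The recovery criterion [3, Proposition 26] says that a set $J$ with $|J|\ge\delta$ is $\delta$-recovering if and only if

$$
c\in C_X,\ \ \mathrm{wt}(c_J)<\delta\quad\Longrightarrow\quad c_J\in C_Z^\perp,\tag{3}
$$

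and the same holds with $X$ and $Z$ exchanged.

A nonzero word of a linear code is *minimal* if no nonzero word of that code has its support strictly inside it. A *circuit* is the support of a minimal word of $C_X$ or of $C_Z$. A set $J$ *cuts* $K$ if $K$ has points both inside and outside $J$.

**Lemma 1.** *If $\delta\le d$ and $|J|\ge\delta$, then $J$ is $\delta$-recovering if and only if every circuit cut by $J$ has at least $\delta$ points in $J$. If $\delta>d$, the $\delta$-recovering sets do not cover the coordinates.*

*Proof.* We argue for $C_X$; the argument for $C_Z$ is symmetric.

Suppose (3) holds and $J$ cuts the support of a minimal word $c$. If $\mathrm{wt}(c_J)<\delta$, then $c_J\in C_Z^\perp\subseteq C_X$, which contradicts minimality.

Conversely, assume the circuit condition, and let $c\in C_X$ have $\mathrm{wt}(c_J)<\delta$. Write $c$ as a sum of minimal words with supports inside that of $c$. (Subtract a multiple of one such word to cancel an entry, and repeat.) Each summand has fewer than $\delta$ nonzero entries in $J$, so none is cut. Thus $c_J$ is the sum of the summands supported in $J$, and lies in $C_X$. Its weight is less than $d$, so it lies in $C_Z^\perp$.

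Finally, let $\delta>d$, and say $c\in C_X\setminus C_Z^\perp$ has weight $d$. If a $\delta$-recovering set $J$ met its support, then by (3) the word $c-c_J$ would be a lighter element of $C_X\setminus C_Z^\perp$. ∎

The last assertion and its proof are from [1, Theorem 7(1)]. The "only if" direction is modelled on [1, Theorem 7(2)], which concerns minimal supports of size at most $\delta$ in the dual codes. Using all circuits of $C_X$ and $C_Z$ gives an exact criterion in which the dual codes no longer appear.

## 4. The circuits and parameters of the codes

### What the families have in common

Put $a'=a$ if $s=1$, and $a'=a+1$ if $s\ge2$. The analysis of distance and recovery uses only the following properties.

> **(H)** The codes $E$ and $E'$ are MDS, with distances $a\ge2$ and $a'$. The codes $F$ and $F'$ have distances at least $a$ and $a'$. Also $F'^\perp\subsetneq E'$ and $\delta_0\ge a(s-1)$.

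In Families 1 and 2 this is immediate, since (2) gives $F'^\perp=P_{b-1}(A)$ and $F'^\perp=P_a(A)$, respectively.

In Families 3 and 4, (2) shows that $v$ is orthogonal to every monomial not divisible by $M$. Comparing dimensions gives $E=v^\perp$, and $F^\perp=\langle1\rangle$ or $\langle1,x_1\rangle$, respectively. Since $v$ has no zero entry, $E$ is MDS of distance 2, and $F\subseteq vE$ has distance at least 2. Since $\nu\ge2$, we have $1,x_1\in E$ and $\dim E\ge3$. So (H) holds.

We record two consequences of (H):

$$
h\ge2a'-1,\qquad\qquad (a'-m)\delta_0\ge(a-m)r\quad(0\le m\le a).\tag{4}
$$

The first follows from the Singleton bound, which gives $a'-1\le\dim F'^\perp<\dim E'=h-a'+1$. The second is an equality if $s=1$, and otherwise reads $\delta_0\ge(a-m)(s-1)$.

### The circuits

Call the pairs

$$
(1,\ r+1),\qquad(a,\ r),\qquad(a',\ \delta_0)
$$

the three *shapes*. The last two coincide when $s=1$. Distinct shapes are incomparable in the coordinatewise order. Call a set *large* if it contains an $(a,r)$-set or an $(a',\delta_0)$-set. Let $L=C(0,0)$, the space of words of degree less than $t$ in $y$.

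**Lemma 2.**

1. *Every word of $C_X\setminus L$ or $C_Z\setminus wL$ has large support.*
2. *Every rectangle $U\times T\subseteq A\times B$ for which $(|U|,|T|)$ is a shape is a circuit.*
3. *Every circuit is a $(1,r+1)$-set or is large.*

*Proof.* We start with the usual argument for generalized concatenated codes [9]. Take a nonzero word of $C(E,E')$ or $C(F,F')$, and let $u_j$ be its highest nonzero coefficient. On each block with $u_j(x)\ne0$, the word is a polynomial of degree $j$, so it has at least $N-j$ nonzero entries there. According as $j<t$, $j=t$ or $j>t$, the pair $(\mathrm{wt}(u_j),N-j)$ is at least the first, second or third shape. This proves 1. It also shows that every nonzero support contains a set of one of the three shapes.

For 2, the codes $\mathbb F_q^A,E,E'$ are MDS with distances $1,a,a'$. So the code corresponding to the given shape has a word $e$ with support $U$. The word

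$$
e(x)\prod_{z\in B\setminus T}(y-z)\tag{5}
$$

has degree $t-1$, $t$ or $r-1$ in $y$, respectively. It therefore lies in $C_X$, and its support is $U\times T$. It is minimal because, by incomparability, no proper subset of $U\times T$ contains a set of any of the three shapes.

For 3, a circuit that is not large contains a $(1,r+1)$-set. By (5), this set is the support of a word of $L\subseteq C_X$ and of a word of $wL\subseteq C_Z$. By minimality it is the whole circuit. ∎

### Proof of (a)

By (2), the dual of $w_BP_r(B)$ is $P_t(B)$, and the dual of $w_BP_t(B)$ is $P_r(B)$. Hence $L\subseteq C_Z^\perp$ and $wL\subseteq C_X^\perp$.

Now let $c\in C_Z^\perp$. Since $c\perp wL$, it has degree less than $r$ in $y$. For $f\in F'$, it is orthogonal to all words $f(x)w_B(y)p(y)$ with $\deg p<r$. So $\sum_xf(x)c(x,y)$ has degree less than $t$. In other words, the coefficients $u_t,\dots,u_{r-1}$ of $c$ are orthogonal to $F'$. Thus

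$$
C_Z^\perp\subseteq C(F'^\perp,F'^\perp)\subsetneq C_X,\tag{6}
$$

and $Q$ is well defined. Counting coefficients gives

$$
\kappa=(\dim E+\dim F-h)+(s-1)(\dim E'+\dim F'-h),
$$

which yields the four stated values.

By (4), a large set has at least $ar$ points, so Lemma 2(1) gives $d\ge ar$. The rows of a systematic generator matrix of the MDS code $E$ have weight $a$, and one of them, $e$, lies outside $F'^\perp$. With this $e$ and $|T|=r$, the word (5) has weight $ar$, and by (6) it lies outside $C_Z^\perp$. So $d=ar$.

Finally, $L\subseteq C_Z^\perp$ has minimum weight $r+1<ar$. Thus $Q$ is impure, and $d(C_X)=d(C_Z)=r+1$. ∎

## 5. Counting

### Proof of (b) and (c)

By Lemma 1 we may assume $\delta\le ar$. Suppose that $J$ is $\delta$-recovering, misses exactly $m$ blocks, and has $\mu\ge1$ points in some block.

Let $(k,\ell)$ be a shape with $k-1\le m$. Choose $\ell$ points of that block, of which exactly $\max\{1,\ell-(N-\mu)\}$ lie in $J$. Extend them to a $k\times\ell$ rectangle using $k-1$ missed blocks. This rectangle is a circuit, and $J$ cuts it unless $k=1$ and $\mu=N$. Apart from that exception, Lemma 1 gives $\mu\ge N-\ell+\delta$. The three shapes thus give three rules, valid for every block that $J$ meets:

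* **(R1)** $\mu=N$ or $\mu\ge t+\delta-1$.
* **(R2)** If $m\ge a-1$, then $\mu\ge t+\delta$.
* **(R3)** If $m\ge a'-1$, then $\mu\ge r+\delta-1$.

**The range $2\le\delta\le\delta_0$.** If $m\ge a'-1$, then (R3) gives $|J|\ge r+\delta-1$, with equality only if $J$ lies in one block. Otherwise $J$ meets at least $h-a'+2\ge3$ blocks, by (4). Then (R1) gives

$$
|J|\ge3(t+\delta-1)>r+\delta-1,
$$

because $s\le\delta_0/2+1\le\delta_0$ and so $r\le2t+1$.

Conversely, a $(1,r+\delta-1)$-set omits $\delta_0-\delta$ points of its block. A circuit meeting that block has at least $N-(r-1)=\delta_0$ points in it, hence at least $\delta$ points in the set. By Lemma 1, the set is $\delta$-recovering.

**The range $r<\delta\le ar$.** Here $t+\delta>N$. So (R1) makes $J$ a union of blocks, and (R2) gives $m\le a-2$. Moreover,

$$
(a-m)r\ge\delta.\tag{7}
$$

For $m=0$ this is our assumption. For $m\ge1$, apply Lemma 1 to an $a\times r$ rectangle that uses all $m$ missed blocks.

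Conversely, let $J$ be a union of $h-m$ blocks satisfying (7). It cuts no $(1,r+1)$-set. By (4), it contains at least $(a-m)r\ge\delta$ points of every large set. By Lemmas 1 and 2(3), it is $\delta$-recovering.

Condition (7) says that $J$ consists of at least $h-a+\lceil\delta/r\rceil$ blocks. It allows $m\ge1$ exactly when $\delta\le(a-1)r$. Two such sets together miss at most $2(a-2)<h$ blocks, so they intersect. This proves (c), and all the cases of (b) treated in [1].

**The new range $\delta_0<\delta\le r$.** Here $s\ge2$, $a'=a+1$ and $t+\delta\le N<r+\delta-1$. So (R3) forces $m\le a-1$.

* If $m=a-1$, then (R2) gives $|J|\ge(h-a+1)(t+\delta)$.
* If $m\le a-2$, then (R1) gives $|J|\ge(h-a+2)(t+\delta-1)$.

In each case, equality holds only for the kind of set named in (b).

Conversely, a set of the first kind misses $a-1$ blocks and omits $r-\delta$ points from each other block. For the second kind, these numbers are $a-2$ and $r-\delta+1$. Subtracting gives the following lower bounds on $|K\cap J|$.

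| $K$ | $J$ of the first kind | $J$ of the second kind |
|---|---|---|
| a $(1,r+1)$-set meeting $J$ | $\delta+1$ | $\delta$ |
| an $(a,r)$-set | $\delta$ | $2(\delta-1)$ |
| an $(a+1,\delta_0)$-set | $2(\delta-s+1)$ | $3(\delta-s)$ |

Every entry is at least $\delta$, because $\delta\ge\delta_0+1\ge2s-1\ge3s/2$. By Lemmas 1 and 2(3), both kinds of set are $\delta$-recovering. ∎

### Proof of (d)

The blocks are $\delta_0$-recovering by (b). For $(\rho,\delta)=(r,\delta_0)$, the right side of (1) equals $s(h-2a)+2$ at $d=ar$, and $s(h-2a)$ at $d=ar+1$. So $Q$ is GKT-optimal exactly when

$$
\kappa-s(h-2a)\in\{1,2\}.
$$

In the four families this difference is $a-b+2$, $2$, $2$ and $1$, respectively. In Family 1, any $1\le\kappa\le h-2$ is obtained from $a=\lfloor(h-\kappa)/2\rfloor+1$ and $b=\lceil(h-\kappa)/2\rceil+1$. ∎

### Proof of (e)

A nonzero classical code $C$ has $(\rho,\delta)$-locality for some $0<\rho<n$ exactly when $\delta\le d(C)$. Indeed, the full coordinate set works in that case, and otherwise no recovering set meets the support of a minimum-weight word.

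Since $d(C_X)=d(C_Z)=r+1$, both codes lack locality exactly when $\delta\ge r+2$. For such $\delta$, part (c) shows that $r_{\min}(\delta)<n-\delta+1$ exactly when $\delta\le(a-1)r$.

If $S$ is a coset of an additive subgroup $V$, then $w_S$ is the constant $\prod_{z\in V\setminus\{0\}}z^{-1}$. In the stated cases, therefore, $F=E$, $F'=E'$ and $C_Z=C_X$. ∎

## Appendix: the recovery criterion

For completeness we prove the known criterion (3). The Pauli operator $X(e)$ preserves $Q$ if $e\in C_X$. It fixes every code state up to phase exactly when $e\in C_Z^\perp$. The same holds for $Z(e')$ with the two codes exchanged.

Erasing a set $I$ amounts to applying a uniformly random $X(e)Z(e')$ supported in $I$. A pure state is not a mixture of other states, so a recovery channel must undo each of these operators, including the identity.

*Necessity.* Let $c\in C_X$, with $c_J$ supported in a set $I\subseteq J$ of size $\delta-1$. For $\psi\in Q$,

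$$
X(c_J)\psi=X(c_J-c)\,X(c)\psi.
$$

The recovery channel for $I$ maps the state on the left to $\psi$. It fixes the state on the right, because $X(c)\psi\in Q$ and $X(c_J-c)$ acts outside $J$. So $X(c_J)$ fixes every code state up to phase, and $c_J\in C_Z^\perp$. The argument for $C_Z$ is the same.

*Sufficiency.* Measure the stabilizers supported in $J$. Within $\mathbb F_q^J$, the words of $C_X^\perp$ supported in $J$ form the dual of $\{c_J:c\in C_X\}$. So the outcomes determine $e$ up to some $c_J$ with $c\in C_X$. By (3), two candidates for $e$ supported in $I$ differ by a word of $C_Z^\perp$. Likewise, two candidates for $e'$ differ by a word of $C_X^\perp$. Undoing any candidate error therefore restores the state. ∎
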